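\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\Oh{\mathcal{O}}
\newcommand\tG{\widetilde{G}}
\newcommand\tW{\widetilde{W}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fm{\mathfrak{m}}
\newcommand\wild{\mathrm{w}}
\newcommand\Frob{\mathrm{Frob}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Aut}{Aut}
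\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}

\title{Tame Galois realizations of exceptional groups of Lie type over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ell\geq 5$ be a prime. We prove that the simple groups
$G_2(\ell)$ ($\ell\neq 7$), $F_4(\ell)$ ($\ell\neq 13$) and $E_8(\ell)$
($\ell\neq 31$) are Galois groups of infinitely many tamely ramified
extensions of $\Q$. For $\ell\neq 19$ we obtain the same result for
almost simple groups of types $E_6$ and $E_7$. This answers a question
of Birch for these groups. The fields are specializations of rigid
covers of the projective line. The covers are chosen so that the Galois
action above one branch point comes from an algebraic Hecke character,
and this controls the wild inertia at all primes at once.
\end{abstract}

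\section{Introduction}

The Inverse Galois Problem asks which finite groups are quotients of
$G_{\Q}=\Gal(\Qbar/\Q)$. Most of the simple groups known to occur were
found by the rigidity method (see \cite{MM}). That method produces an
extension of $\Q(t)$ without producing an equation for it, and by
itself it says little about the primes dividing the order of the group.
These are the primes that matter in the following question, raised by
Birch in \cite{Birch}.

\begin{prob}[Tame Inverse Galois Problem]\label{Birch}
Is every finite group the Galois group of a tamely ramified extension
of $\Q$?
\end{prob}

The answer is positive for solvable, symmetric and alternating groups,
and for $M_{11}$ and $M_{12}$ (cf.\ \cite{KM}, \cite{PV03},
\cite{Plans}). Among groups of Lie type, Arias-de-Reyna and Vila settled
$\GL_2(\F_\ell)$ in \cite{AV09} and $\GSp_4(\F_\ell)$, $\ell\geq5$, in
\cite{AV11}. Bisatt and Dokchitser \cite{BD} treated
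$\GSp_{2g}(\F_\ell)$ under a hypothesis of Goldbach type. These three
papers work with the $\ell$-torsion of abelian varieties, and they
control the ramification by prescribing the reduction of the variety.

For the exceptional groups no such abelian varieties are available.
These groups have been realized over $\Q$, with no condition on the
ramification, by Feit--Fong and Thompson for $G_2(\ell)$ (see
\cite{MM}), by Malle \cite{Malle} under congruence conditions on $\ell$,
by Yun \cite{Yun} and Guralnick--Malle \cite{GM} for $E_8(\ell)$, and by
Guralnick--L\"ubeck--Yu \cite{GLY} for $F_4(\ell)$. To our knowledge,
Problem \ref{Birch} has been open for every infinite family of
exceptional groups.

In this paper we treat all five exceptional root systems. For every
prime $\ell\geq5$ we realize $G_2(\ell)$, $F_4(\ell)$ and $E_8(\ell)$ by
infinitely many tamely ramified extensions of $\Q$, apart from the three
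groups $G_2(7)$, $F_4(13)$ and $E_8(31)$. For $\ell\neq19$ we do the
same for $E_7(\ell).2$ and for one of $E_6(\ell).2$ and
${}^2E_6(\ell).2$, and we obtain the simple group $E_7(\ell)$ for half
of the primes (Theorem \ref{Main}).

We start from the rigid triples of \cite{Yun}, \cite{GM} and \cite{GLY},
and from analogues of them in types $E_6$ and $E_7$. Their third member
is a regular unipotent element. We replace it by a regular semisimple
element $z$ of order $7$, $13$, $19$, $38$ or $31$. (Such elements occur
in \cite{Kac} and \cite{Malle}, and for $G_2$ the resulting triple is in
the list of Dettweiler and Reiter \cite{DR}.) Above the corresponding
branch point, $G_\Q$ acts through the normalizer of the torus $T$ that
centralizes $z$. We use this action in two ways. It moves $T$ by a
Coxeter element, or a twisted one, and this forces the monodromy modulo
$\ell$ to be large. It also turns out to come from a Hecke character
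with values in $T(\Q)$. The only torsion in $T(\Q)$ is $\langle
z\rangle$, and wild inertia inside $\langle z\rangle$ can be removed by
the choice of the specialization. Rigidity itself is proved by invariant
theory, with no character computations.

We fix embeddings $\Qbar\hookrightarrow\Qbar_p$, and write $I_p\supset
I_{p,\wild}$ for the inertia and wild inertia groups at $p$. The
absolute Galois group of a field $F$ is denoted by $G_F$, and the
cyclotomic character by $\chi$.

\section{The Inertia Groups above a Branch Point}

This section contains the two statements about ramification that we
need. The first reduces Problem \ref{Birch} to the study of a single
number field. The idea of specializing close to a branch point is well
known; see \cite{PV05} for the use of specialization in Birch's problem.

\begin{prop}\label{Specialize}
Let $L/\Q(t)$ be a finite non-constant Galois extension with group $A$,
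and let $K_0$ be the residue field of $L$ at a place above $t=0$. Assume
that $K_0/\Q$ is tamely ramified. Then infinitely many specializations
of $L$ are tamely ramified extensions of $\Q$ with group $A$. They can
be chosen unramified at any given finite set of primes that are
unramified in $K_0$.
\end{prop}

\begin{proof}
Embed $L$ in the field of Puiseux series over $\Qbar$. This gives a
homomorphism $\widehat\Z(1)\rtimes G_\Q\to A$, whose image is a
decomposition group $D$. Let $Z\simeq\mu_e$ be the image of
$\widehat\Z(1)$, and let $\psi:G_\Q\to D$ be the restriction to $G_\Q$.
Then $K_0$ is the field cut out by $\psi$ modulo $Z$.

Fix a prime $p$. The conjugates of a primitive element of $L$ are
Laurent series in $t^{1/e}$ over a number field. Being algebraic, they
converge in a punctured $p$-adic disc. Substitute a small $a\in\Q_p^*$
for $t$. We find that the specialization of $L$ at $a$ is given by
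\begin{equation}\label{twist}
G_{\Q_p}\to A,\qquad \sigma\mapsto\kappa_a(\sigma)\psi(\sigma),
\qquad \kappa_a(\sigma)=\sigma(a^{1/e})/a^{1/e}\in Z.
\end{equation}
By Hilbert's Theorem 90, every cocycle $G_{\Q_p}\to\mu_e$ is of the form
$\kappa_a$, and $a$ may be multiplied by any $e$-th power. So every
homomorphism $G_{\Q_p}\to D$ that agrees with $\psi$ modulo $Z$ has the
form \eqref{twist} for all $a$ in a non-empty open set.

Let $P$ be the Sylow $p$-subgroup of $Z$. By hypothesis
$\psi(I_{p,\wild})\subset P$, so $\psi$ modulo $P$ factors through
$G_{\Q_p}/I_{p,\wild}$. This group has $p$-cohomological dimension one,
because its Sylow $p$-subgroups are isomorphic to $\Z_p$. Hence $\psi$
modulo $P$ lifts to a tame homomorphism $G_{\Q_p}\to D$. If $p$ is
unramified in $K_0$, then $\psi$ modulo $Z$ factors through
$\widehat\Z$, and so it has an unramified lift.

Impose the resulting open conditions on $a$ at the given primes and at
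the primes dividing $|A|$. No other prime can be wildly ramified. By
Hilbert's irreducibility theorem with approximation \cite{Ekedahl}, some
$a\in\Q$ satisfies these conditions and gives the full group $A$. As $L$
is non-constant, we can also require that the specialization is not
contained in a given number field. This gives infinitely many fields.
\end{proof}

The field $K_0$ will be controlled by means of the following consequence
of the theory of abelian $\ell$-adic representations \cite{Serre68}.

\begin{prop}\label{Hecke}
Let $E$ be a totally imaginary number field, $T$ a torus over $\Q$, and
$\psi:G_E\to T(\Q_\ell)$ a continuous homomorphism. Assume that, for
almost all places $v$, $\psi$ is unramified at $v$ and
$\psi(\Frob_v)\in T(\Q)$. Then $\psi(I_v)$ is a finite subgroup of
$T(\Q)$ for every finite place $v\nmid\ell$.
\end{prop}

\begin{proof}
View $\psi$ as a homomorphism on the id\`eles of $E$, trivial on $E^*$.
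A theorem of Henniart \cite{Henniart} says that a semisimple abelian
$\ell$-adic representation with rational Frobenius polynomials is
locally algebraic. So there is a morphism
$\mu:\mathrm{Res}_{E/\Q}\mathbb G_m\to T$, defined over $\Q_\ell$, with
$\psi=\mu^{-1}$ near $1$ in $(E\otimes\Q_\ell)^*$. For $v\nmid\ell$ the
group $\psi(\Oh_v^*)=\psi(I_v)$ is finite, since $\Oh_v^*$ has an open
subgroup of order prime to $\ell$.

Put $\psi_0(a)=\psi(a)\mu(a_\ell)$. This homomorphism equals $\mu$ on
$E^*$. It is trivial on the unit id\`eles congruent to $1$ modulo some
ideal $\mathfrak f$, which we take divisible by $\ell$ and by all the
excluded places. For $\alpha\in E^*$ congruent to $1$ modulo
$\mathfrak f$ we get
\[
\mu(\alpha)=\prod_{v\nmid\mathfrak f}\psi(\Frob_v)^{v(\alpha)}\in T(\Q).
\]
These $\alpha$ are Zariski dense, so $\mu$ is defined over $\Q$. The
id\`ele group is generated by $E^*$, the kernel of $\psi_0$ and the
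uniformizers at the places $v\nmid\mathfrak f$. Hence $\psi_0$ takes all
its values in $T(\Q)$. Finally, $\psi=\psi_0$ on $\Oh_v^*$ for
$v\nmid\ell$.
\end{proof}

\section{A Criterion for Large Image}\label{Image}

Let $G$ be a split adjoint simple group of exceptional type, with Lie
algebra $\fg$, Borel subgroup $B$, maximal torus $T\subset B$, root
system $R$ and Weyl group $W$. Put $\tG=\Aut(G)\subset\GL(\fg)$ and
$\tW=N_{\tG}(T)/T=\pm W$. Thus $\tG=G$ except in type $E_6$, where $G$
has index $2$. For $a\in\tG$, let $d(a)$ be the rank of $a-1$ on $\fg$.

The following table attaches to $G$ a prime $r$, an element $w\in\tW$,
and a conjugacy class of elements of $\tG$ with Jordan decomposition
$y=y_sy_u$. An involution is named by the type of its centralizer.
\[
\begin{array}{c|c|c|c|c|c}
G & r & \det(X-w) & y_s & y_u & \dim B\\ \hline
G_2 & 7 & \Phi_6 & 1 & \widetilde A_1 & 8\\
F_4 & 13 & \Phi_{12} & B_4 & \text{long root element of }B_4 & 28\\
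E_6 & 19 & \Phi_{18} & F_4\text{ (outer)} &
 \text{long root element of }F_4 & 42\\
E_7 & 19 & \Phi_{18}\Phi_2 & 1 & 4A_1 & 70\\
E_8 & 31 & \Phi_{30} & 1 & 4A_1 & 128
\end{array}
\]
In types $G_2$, $F_4$, $E_8$ we take for $w$ a Coxeter element. In types
$E_6$ and $E_7$ we take the negative of an element of order $9$ of
$W(E_6)$. In all cases $w$ has order $r-1$, we have $w^{(r-1)/2}=-1$,
and $r\nmid|\tW|$. In type $E_7$ the $(-1)$-eigenline of $w$ is
orthogonal to $E_6$, so it contains no root. We refer to \cite{Carter}
and \cite{Lawther} for the dimensions, closures and Jordan blocks of
unipotent classes.

Throughout this section $k$ is an algebraically closed field, of
characteristic $0$ or of characteristic $\ell\geq5$ with $\ell\neq r$.
Fix an odd primitive root $g$ modulo $r$. It is a simple root of
$\det(X-w)$ modulo $r$. So there is an element $s\in T(k)$ of order $r$,
unique up to powers, with $w(s)=s^g$. The group $T^w$ has order
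$|\det(1-w)|$. It is trivial except in type $E_7$, where it is generated
by an involution $\varepsilon$. Put
\[
z=s\varepsilon\ \text{ in type }E_7,\qquad z=s\ \text{ otherwise.}
\]
Then $s$ is a power of $z$, and the generators of $\langle z\rangle$ are
the elements $w^j(z)$.

\begin{lem}\label{Regular}
The element $s$ has trivial stabilizer in $\tW$, and its centralizer in
$\tG$ is $T$. The group $\langle w\rangle$ acts freely on $R$.
\end{lem}

\begin{proof}
The centralizer of $s$ in $G$ is connected, since $r$ is prime to the
order of the fundamental group. So the stabilizer $W_s$ is the Weyl
group of the $w$-stable system $R_s=\{\alpha:\alpha(s)=1\}$. As
$r\nmid|W|$, the element $s$ comes from a $W_s$-invariant cocharacter.
Thus $g$ is an eigenvalue modulo $r$ of $w$ on the $W_s$-invariant
cocharacters, and these must span a space containing the kernel of
$\Phi_{r-1}(w)$. No root vanishes on this kernel, so $R_s$ is empty.

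In type $E_6$ the stabilizer in $\tW$ now has order at most $2$, and it
commutes with $w$. It therefore lies in the field $\Q(w)$, hence in
$\{\pm1\}$, and so it is trivial. The last assertion holds because
$\alpha(w^j(s))=\alpha(s)^{g^j}$ and $\alpha(s)\neq1$.
\end{proof}

\begin{defn}
A pair $x,y\in\tG(k)$ is \emph{admissible} if $xyz=1$, $x^2=1$, the
element $y_s$ is as in the table, $d(y)\leq\dim B$, $(y_u-1)^4=0$, and
\[
u(a):=\sum_{j=0}^3\binom aj(y_u-1)^j
\]
belongs to $G(k)$ for all $a\in k$.
\end{defn}

Following an idea of Nori \cite{Nori}, we study $\langle x,y\rangle$
through the algebraic group generated by such one-parameter subgroups.
We also use Scott's inequality \cite{Scott}: if three elements with
product $1$ generate a group acting irreducibly and non-trivially on a
space $V$, then the codimensions of their fixed spaces add up to at
least $2\dim V$.

\begin{prop}\label{Envelope}
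Let $(x,y)$ be admissible and $\Gamma=\langle x,y\rangle$. Let $\varphi$
be the composite of an automorphism of $k$ and an inner automorphism of
$\tG(k)$. Assume that $\varphi$ preserves $\Gamma$ and $T$, and permutes
the root subgroups according to $w$. Then $\Gamma\cap G$ acts
irreducibly on $\fg$. In characteristic $0$ it is Zariski dense in $G$.
\end{prop}

\begin{proof}
Let $H$ be generated by the $\Gamma$-conjugates of the groups
$\varphi^j(u(k))$, $j\in\Z$. It is closed and connected, and it is
normalized by $\Gamma$ and by $\varphi$. Each $u(a)$ is a polynomial in
$y^2=y_u^2$. Hence every subspace of $\fg$ stable under $\Gamma\cap G$
is stable under $H$. In characteristic $0$, moreover, $H$ lies in the
Zariski closure of $\Gamma\cap G$. So it suffices to prove $H=G$.

\emph{Step 1: $H$ is non-trivial and semisimple.} If $y_u=1$, then
$x^2=y^2=1$, so $y$ inverts $z$. By Lemma \ref{Regular}, $y$ acts on $T$
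as $-1$, and then $d(y)=\dim B$. But $d(y_s)$ is $0$, $16$ or $26$,
which is smaller. Hence $y_u\neq1$ and $H\neq1$.

Suppose that the unipotent radical of $H$ is non-trivial. By \cite{BT}
it determines a proper parabolic subgroup of $G$ normalized by $s$ and
by $\varphi$. This subgroup contains $s$, and so it contains $T$. Its
set of roots is stable under $w^{(r-1)/2}=-1$, which is absurd. So $H$
is reductive, and being generated by unipotent elements it is
semisimple.

\emph{Step 2: the roots of $H$.} The prime $r$ exceeds $3$ and the rank
of $G$, so it does not divide $|\Out(H)|$. Therefore $s$ acts on $H$ as
a semisimple inner automorphism, and it centralizes a maximal torus
$T_H$ of $H$. By Lemma \ref{Regular}, $T_H=(T\cap H)^0$, which is stable
under $w$. So $T_H=T$, or else $G=E_7$ and $T_H$ is the $w$-stable
subtorus of dimension $1$ or $6$.

Let $\fh=\Lie H$. The element $s$ acts non-trivially on $\fh$, and
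$\varphi$ permutes cyclically the $r-1$ eigenspaces of $s$ on $\fg$ with
eigenvalue different from $1$. Thus $\dim H\geq r-1$, which excludes
$\dim T_H=1$. If $G=E_7$ and $\dim T_H=6$, then $T_H$ is the maximal
torus of $E_6$. Its non-zero weights on $\fg$ are the $72$ roots of
$E_6$ and two sets of $27$ weights, and they all have multiplicity one.
So the root spaces of $H$ are root spaces $\fg_\alpha$ of $G$, and the
inclusion $[\fg_\alpha,\fg_{-\alpha}]\subset\Lie T_H$ forces
$\alpha\in E_6$.

In all cases the roots of $H$ form a $w$-stable subsystem $R_H$ of $R$.
It is closed, because the characteristic is not $2$ or $3$. The element
$w$ permutes its components transitively, since otherwise the span of
one orbit of components would be the $(-1)$-eigenline in type $E_7$.
Hence the number of components divides both $r-1$ and $\dim T_H$. By
Lemma \ref{Regular}, $r-1$ also divides $|R_H|$. For instance, in $E_8$
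the systems $A_8$, $D_8$, $2A_4$, $2D_4$ have $72$, $112$, $40$, $48$
roots, and so they are all excluded. The same count in the other types
leaves the following proper subsystems:
\[
A_2\subset G_2,\qquad D_4\subset F_4,\qquad 3A_2\subset E_6,\qquad
3A_2\subset E_7,\qquad E_6\subset E_7 .
\]

\emph{Step 3: types $G_2$ and $E_7$.} Here $y\in H$ and $z\in T$. So $x$,
$y$, $z$ act by inner automorphisms on the Lie algebra $V$ of a simple
factor of $H$, and $\Gamma$ is irreducible on $V$. A regular unipotent
element of $\SL_3$ has a Jordan block of size $5$ on
$\mathfrak{sl}_3$. So the class of $y$ in this factor does not have the
class $A_2$ in its closure. For a factor $A_2$ the three codimensions in
Scott's inequality are then at most $4$, $4$, $6$, and $14<16$. For a
factor $E_6$, the class of $y$ lies in the closure of $3A_1$. The
codimensions are at most $40$, $40$, $72$, and $152<156$. Both cases are
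impossible.

\emph{Step 4: type $F_4$.} Since $z\in H$, the image of $\Gamma$ in
$N_G(H)/H\simeq S_3$ is generated by $x$. It is normalized by the image
of $w$, which has order $3$ because $W(B_4)$ has no element of order
$12$. Hence $\Gamma\subset H$. The centralizer of $y_s$ contains a
maximal torus of $H$. Being of type $B_4$, it contains all the long root
subgroups for this torus, and so it contains $H$. Now $y-1$ is
invertible on the $16$-dimensional $(-1)$-eigenspace of $y_s$, so its
rank on $\fh$ is at most $28-16$. The three codimensions on $\fh$ are
at most $16$, $12$, $24$, and $52<56$. This is again impossible.

\emph{Step 5: type $E_6$.} The image of $\Gamma$ in
$\Out(R_H)=(\Z/2)\wr S_3$ is generated by $y_s$. It is non-trivial,
because $y_s\notin G$ and the centralizer of $H$ lies in $T$. It
commutes with the image of $w$, which permutes the three factors
cyclically. So $y_s$ acts on each factor as an outer involution, with
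fixed group $\mathrm{SO}_3$. The non-trivial unipotent elements of
$\mathrm{SO}_3$ are regular in $\SL_3$. As $y_u\in H$ is non-trivial and
commutes with $y_s$, this contradicts $(y_u-1)^4=0$.
\end{proof}

In positive characteristic we finish with the help of the following
result of Liebeck and Seitz. It depends on the classification of the
finite simple groups. The first part comes from \cite{LS04}. The second
is read off from \cite{LS99}, whose tables are reproduced in Chapter 1
of \cite{Litterick}.

\begin{thm}\label{LS}
Let $\ell\geq5$, and let $X$ be a finite subgroup of
$G(\overline\F_\ell)$ that is irreducible on $\fg$. Then either the
socle of $X$ is a simple group in characteristic $\ell$ of the same Lie
type as $G$, possibly twisted, or $X$ lies in a finite subgroup $M$ of
$G(\overline\F_\ell)$ of one of the following kinds.
\begin{itemize}
\item[(1)] $2^3.\SL_3(2)$, $3^3.\SL_3(3)$, $3^{3+3}.\SL_3(3)$,
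$2^{5+10}.\SL_5(2)$, $5^3.\SL_3(5)$ with $\ell\neq5$, or
$(\mathrm{Alt}_5\times\mathrm{Alt}_6).2^2$.
\item[(2)] An almost simple group whose socle is not of Lie type in
characteristic $\ell$.
\end{itemize}
In case (2), if $r$ divides $|M|$, the socle is in the following list.
\[
\begin{array}{c|l}
G_2 & L_2(7),\ L_2(8),\ L_2(13),\ U_3(3),\ J_1\\
F_4 & L_2(13),\ L_2(25),\ L_2(27),\ L_3(3),\ {}^3D_4(2)\\
E_6,\ E_7 & L_2(19),\ L_2(37),\ U_3(8),\ J_1\\
E_8 & L_2(31),\ L_2(32),\ L_2(61),\ L_3(5),\ {}^2B_2(32)
\end{array}
\]
\end{thm}

\begin{thm}\label{Large}
Let $k=\overline\F_\ell$, let $(x,y)$ be admissible, and put
$\Gamma=\langle x,y\rangle$. Assume that $\Gamma$ is normalized by an
element $n\in\tG(k)$ with $nsn^{-1}=s^g$, and that
$\Gamma\subset\mathcal G(\F_\ell)$ for an $\F_\ell$-form $\mathcal G$ of
$\tG$. Then $\Gamma$ contains the simple group
$S=[\mathcal G^0(\F_\ell),\mathcal G^0(\F_\ell)]$.
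\end{thm}

\begin{proof}
By Lemma \ref{Regular}, $n$ normalizes $T$ and induces $w$. By
Proposition \ref{Envelope}, $X=\Gamma\cap G$ is irreducible on $\fg$. It
contains $s$, and it contains $y_u$, which has order $\ell$. If the
socle of $X$ has the same type as $G$, it contains a Sylow
$\ell$-subgroup of $S$. A proper subgroup of $S$ with this property has
a non-trivial normal $\ell$-subgroup, so the socle is $S$. It remains to
exclude $X\subset M$, with $M$ as in Theorem \ref{LS}.

We claim that $\ell^2$ divides $|M|$. If not, $P=\langle y_u\rangle$ is
a Sylow subgroup of $M$. By the Green correspondence, the restriction of
$\fg$ to $N_M(P)$ has at most one non-projective indecomposable summand.
It has no projective summand, because the Jordan blocks of $y_u$ have
size at most $4<\ell$. So it is indecomposable. It is then a summand of
the module induced from one Jordan block of the normal subgroup $P$, and
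therefore all blocks of $y_u$ have the same size. Since
$d(y_u)\leq\dim B<\frac23\dim G$, this size is at most $2$. But the
closure of the class of $y_u$ contains the long root elements, which
have a block of size $3$. This proves the claim.

So $r\ell^2$ divides $|M|$, and the orders of the groups in Theorem
\ref{LS} leave two cases.

In the first case $G=F_4$, $\ell=7$ and the socle of $M$ is
${}^3D_4(2)$. The socle contains $y_u$ and the involution $y_s$, and
they commute. By \cite{BT}, $y_u$ lies in a proper parabolic subgroup of
${}^3D_4(2)$, and it acts non-trivially on the unipotent radical, a
$2$-group. By Theorem B of \cite{HH}, the minimal polynomial of $y_u$ on
$\fg$ has degree at least $6$. This is a contradiction.

In the second case $G=E_8$, $\ell=5$ and the socle of $M$ is
${}^2B_2(32)$. It contains $x$ and $z$, hence $\Gamma$. Its proper
subgroups of order divisible by $31$ have order prime to $5$
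\cite{Suzuki}, so $\Gamma={}^2B_2(32)$. The automorphisms of this group
that normalize $\langle s\rangle$ induce a group of order $10$ on it.
But $n$ induces an automorphism of order $30$.
\end{proof}

\section{Construction of the Representations}

We now construct representations to which the two preceding sections
apply. We first find a rigid triple in characteristic $0$. Then we pass
to $\ell$-adic representations, study them above one branch point, and
reduce them modulo $\ell$.

\subsection{A rigid triple}

Here $k=\Qbar$. Let $\theta\in\tG$ be a Chevalley involution, acting on
$T$ as $-1$. Let $C_1$ be its conjugacy class under $G$, and let $C_2$
be the class of the element $y$ in the table of Section \ref{Image}.
Both classes are stable under $\tG$ and under $G_\Q$, and
$C_1C_2\subset G$. The class $C_1$ is closed. On $C_2$ we have
$(y_u-1)^4=0$.

\begin{lem}\label{Spherical}
The classes $C_1$ and $C_2$ have dimension $\dim B$, and $B$ has a dense
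orbit on each. The dense orbit on $C_1$ is that of $\theta$, whose
stabilizer is $T[2]$.
\end{lem}

\begin{proof}
The space $\fg^\theta$ has the basis $e_\alpha+\theta e_\alpha$,
$\alpha>0$, so $\dim C_1=\dim B$. An element of $B$ commuting with
$\theta$ lies in $B\cap\theta B\theta^{-1}=T$, hence in $T[2]$. This
settles $C_1$.

Except in type $E_6$, the class $C_2$ appears with its dimension in the
classification of spherical classes \cite{CCC}. In type $E_6$ we have
$\dim C_2=26+16=42$. Let $\fk=\fg^{y_s}$, which has type $F_4$. By the
Iwasawa decomposition of the symmetric pair $(E_6,F_4)$, some parabolic
subalgebra of $\fg$ meets $\fk$ exactly in the derived algebra
$\fm\simeq\mathfrak{so}_8$ of a Levi factor. So every Borel subalgebra
of $\fm$ has the form $\fb'\cap\fk$, with $\fb'$ a Borel subalgebra of
$\fg$. By \cite{BK}, a general element $e$ of the minimal nilpotent
orbit of $\fk$ projects to the orbit $(3,2,2,1)$ of $\fm$. That orbit is
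spherical \cite{CCC}, and its dimension $16$ is the dimension of a Borel
subalgebra of $\fm$. Hence some Borel subalgebra of $\fm$ meets $\fk^e$
in $0$. For $y=y_s\exp e$ we obtain $\fb'\cap\fg^y=0$, as required.
\end{proof}

The coordinate rings of spherical classes are described in
\cite{Costantini}. We need only an upper bound for them.

\begin{prop}\label{Invariants}
The map $m(x,y)=(xy)^{-1}$ induces an isomorphism
\[
m^*:k[G]^G\longrightarrow k[C_1\times\overline{C_2}]^G .
\]
\end{prop}

\begin{proof}
We first show that $m$ is dominant. Choose $y\in C_2$ with
$\Lie B\cap\fg^y=0$. The conjugates of $\fg^\theta$ under a strictly
dominant cocharacter tend to the nilradical of $\Lie B$. So
$\fg^x\cap\fg^y=0$ for some $x\in C_1$. The differential of the product
map at $(x,y)$ has image $(1-x)\fg+x(1-y)\fg$. The orthogonal of this
space for the Killing form is $\fg^x\cap\fg^y=0$. Hence $m$ is dominant
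and $m^*$ is injective.

Let $X^+$ be the set of dominant characters of $T$, and let $V_\lambda$
be the irreducible module of highest weight $\lambda$, with character
$\mathrm{ch}_\lambda$. By Lemma \ref{Spherical}, the $G$-modules
$k[C_1]$ and $k[\overline{C_2}]$ are multiplicity free. The highest
weights in $k[C_1]$ are trivial on $T[2]$, so they have the form
$2\lambda$ with $\lambda\in X^+$. Let $F_j\subset k[C_1]$ be the sum of
the constituents whose highest weight has height at most $2j$. The
spaces $(F_j\otimes k[\overline{C_2}])^G$ exhaust the target of $m^*$,
and
\[
\dim(F_j\otimes k[\overline{C_2}])^G\leq
\#\{\lambda\in X^+:\hgt\lambda\leq j\}.
\]
For fixed $y$, the function $x\mapsto\mathrm{ch}_\lambda(xy)$ is a
matrix coefficient of $V_\lambda$ evaluated at $x\theta\in G$. Under
conjugation, these coefficients form a quotient of the tensor product of
two irreducible modules whose highest weights have height
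$\hgt\lambda$. So the function lies in $F_{\hgt\lambda}$. Duality
preserves heights. Thus $m^*$ maps the span of the
$\mathrm{ch}_\lambda$ with $\hgt\lambda\leq j$ injectively into
$(F_j\otimes k[\overline{C_2}])^G$. By the inequality above it maps onto
this space.
\end{proof}

\begin{thm}\label{Rigid}
There are $x\in C_1$ and $y\in C_2$ with $xyz=1$ such that
$\Gamma=\langle x,y\rangle$ is Zariski dense in $\tG$. Every triple with
product $1$ whose members are $\tG$-conjugate to $x$, $y$, $z$
respectively is conjugate to $(x,y,z)$ by a unique element of $\tG$.
\end{thm}

\begin{proof}
As $z$ is regular and semisimple, its class is a whole fibre of $G\to
G/\!/G$. By Proposition \ref{Invariants}, its inverse image $Y$ under $m$
is a fibre of the quotient map of $C_1\times\overline{C_2}$. So $Y$ is
non-empty and contains exactly one closed $G$-orbit, which lies in the
closure of every orbit in $Y$. Take $(x,y)$ in the closed orbit with
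$xyz=1$. This pair is admissible.

Choose $\sigma\in G_\Q$ with $\sigma(z)=w^{-1}(z)$. The conjugate of
$\sigma(x,y)$ by a lift of $w$ lies in $Y$ and has a closed orbit. Hence
$n\,\sigma(x,y)\,n^{-1}=(x,y)$ for some $n\in\tG$. By Lemma
\ref{Regular}, $n$ normalizes $T$ and induces $w$. Proposition
\ref{Envelope} now shows that $\Gamma$ is dense in $\tG$. In particular
its centralizer in $\tG$ is trivial. So the closed orbit has dimension
$\dim G$, and it is the whole of $Y$. Finally, Scott's inequality on
$\fg$ gives $d(y)\geq\dim B$, so $y\in C_2$.
\end{proof}

The theorem remains true over any algebraically closed field containing
$\Qbar$. For each $\sigma\in G_\Q$ it gives a unique $n_\sigma\in\tG$
that conjugates $\sigma(x,y)$ to $(x,y)$, and these elements form a
cocycle. \emph{From now on $\fg$, $G$, $\tG$ and $T$ denote the
$\Q$-forms obtained by twisting with this cocycle.} Thus
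$x,y,z\in\tG(\Q)$. The torus $T$ splits over
\[
E=\Q(\mu_r),
\]
and $\Gal(E/\Q)$ acts on its characters through an isomorphism onto
$\langle w\rangle$. The characters of the representations of $\tG$ are
defined over $\Q$, because this holds for the split form and twisting
does not affect class functions.

\begin{lem}\label{Torsion}
The torsion subgroup of $T(\Q)$ is $\langle z\rangle$.
\end{lem}

\begin{proof}
Let $p\neq r$ be a prime. Some element of $G_E$ inverts all roots of
unity of $p$-power order. So the $p$-primary torsion of $T(\Q)$ is
killed by $2$, and it then lies in $T^w$. Some element of $G_E$ raises
the roots of unity of $r$-power order to the power $1+r$. So the
$r$-primary torsion is killed by $r$, and it is then an eigenspace of
$w$ on $T[r]$. This eigenspace is $\langle s\rangle$.
\end{proof}

\subsection{The $\ell$-adic representations}

Let $U=\mathbb P^1_\Q\setminus\{0,1,\infty\}$. We use the tangential
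base point at $0$ given by Puiseux series in $t$ (see \cite{De89},
\S15), so that $\pi_1(U)=\pi_1(U_{\Qbar})\rtimes G_\Q$. The geometric
group is topologically generated by inertia generators with
$\gamma_1\gamma_\infty\gamma_0=1$, and
$\sigma\gamma_0\sigma^{-1}=\gamma_0^{\chi(\sigma)}$ for $\sigma\in G_\Q$.

\begin{lem}\label{Extend}
If $\Gamma$ is bounded in $\tG(\Q_\ell)$, there is a continuous
homomorphism $\rho_\ell:\pi_1(U)\to\tG(\Q_\ell)$ sending
$(\gamma_1,\gamma_\infty,\gamma_0)$ to $(x,y,z)$.
\end{lem}

\begin{proof}
Boundedness defines $\rho_\ell$ on the geometric group. For
$\sigma\in\pi_1(U)$, the element $\sigma\gamma_i\sigma^{-1}$ is
conjugate to $\gamma_i^{\chi(\sigma)}$. The corresponding powers of $x$,
$y$, $z$ are conjugate to $x$, $y$, $z$ in $\tG(\Qbar_\ell)$. By Theorem
\ref{Rigid}, a unique element $\rho_\ell(\sigma)$ conjugates each
$\rho_\ell(\gamma_i)$ to $\rho_\ell(\sigma\gamma_i\sigma^{-1})$. By
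uniqueness it is rational over $\Q_\ell$ and multiplicative in $\sigma$.
It is continuous in $\sigma$ because the orbit map of $(x,y)$ is an
immersion.
\end{proof}

We write $\psi_\ell$ for the restriction of $\rho_\ell$ to $G_\Q$. It
satisfies
\begin{equation}\label{normalize}
\psi_\ell(\sigma)\,z\,\psi_\ell(\sigma)^{-1}=z^{\chi(\sigma)},
\end{equation}
so $\psi_\ell(G_E)\subset T(\Q_\ell)$ by Lemma \ref{Regular}.

To study $\psi_\ell$ we use companions. Their existence is due to
Lafforgue \cite{Lafforgue} for $\GL_n$, and is Theorem 1.4.1 of Drinfeld
\cite{Drinfeld} in the form below. The compatibility at the ramified
places follows from Th\'eor\`eme 9.8 of \cite{De73} and the purity of
the monodromy filtration (\cite{De80}, 1.8.4).

\begin{thm}\label{Companions}
Let $Y$ be a smooth geometrically connected curve over $\F_q$, and $H$ a
possibly disconnected semisimple group over $\Qbar$. Let
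$\iota:\Qbar\to\Qbar_\ell$ and $\iota':\Qbar\to\Qbar_{\ell'}$ be
embeddings, with $\ell$ and $\ell'$ prime to $q$ and possibly equal. Let
$\rho:\pi_1(Y)\to H(\Qbar_\ell)$ be continuous, with Zariski dense
image. Then there is a continuous $\rho':\pi_1(Y)\to H(\Qbar_{\ell'})$
with the following property. For every representation $V$ of $H$ and
every place of $\F_q(Y)$, the Frobenius-semisimple Weil--Deligne
representations of $V\circ\rho$ and $V\circ\rho'$ come, through $\iota$
and $\iota'$, from the same representation over $\Qbar$.
\end{thm}

The proof of the first assertion below follows Esnault and Groechenig
\cite{EG} (see also \cite{KP}).

\begin{prop}\label{Traces}
The group $\Gamma$ is bounded in $\tG(\Q_\ell)$ for every $\ell$. For
almost all primes $q$, the map $\psi_\ell$ is unramified at $q$, and
every character of $\tG$ takes rational values on the elements
$z^a\psi_\ell(\Frob_q)^b$, $a,b\in\Z$.
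\end{prop}

\begin{proof}
Being finitely generated, $\Gamma$ is bounded at almost all primes. Let
$\ell$ be any prime at which it is bounded. The closure of $\Gamma$ has
an open pro-$\ell$ subgroup, so its order is prime to $q$ for almost all
$q$. For such $q$, the specialization theorem (\cite{SGA1}, XIII)
identifies the prime-to-$q$ geometric fundamental groups of $U$ in
characteristics $0$ and $q$. The identification respects the inertia
generators and the Galois action given by the tangential base point. In
particular $I_q$ acts trivially. So $\psi_\ell(I_q)$ centralizes
$\Gamma$, and it is trivial. We obtain a tame homomorphism
$\rho:\pi_1(U_{\F_q})\to\tG(\Q_\ell)$ with dense image. The image of the
Weil group at $0$ is generated by $z$ and $\psi_\ell(\Frob_q)$.

Let $\rho'$ be a companion of $\rho$. It is tame, and it sends the
generators $\gamma_i$ to a triple $(x',y',z')$ with product $1$. By
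local compatibility, $x'$ and $z'$ are semisimple, and every character
of $\tG$ takes the same values on $x'$, $y'_s$, $z'$ as on $x$, $y_s$,
$z$. So these elements are conjugate in pairs. Moreover $y'_u$ has the
same Jordan blocks on $\fg^{y'_s}$ as $y_u$ has on $\fg^{y_s}$, and this
determines the class $C_2$. By Theorem \ref{Rigid}, we may conjugate
$\rho'$ so that $(x',y',z')=(x,y,z)$.

The image of $\rho'$ is compact, so $\Gamma$ is bounded at $\ell'$. As
$q$ can be varied, this holds for every prime $\ell'$.

Now take $\ell'=\ell$. The maps $\rho$ and $\rho'$ agree on the
geometric group, whose image has trivial centralizer. So they are equal.
Let $c$ be the value of a character of $\tG$ at
$z^a\psi_\ell(\Frob_q)^b$. The character is defined over $\Q$, so
compatibility at the place $0$ shows that $c$ is algebraic and that
$\iota^{-1}(c)=\iota'^{-1}(c)$. This holds for all $\iota'$, and
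therefore $c\in\Q$.
\end{proof}

\subsection{Control of the ramification}

Proposition \ref{Traces} says that certain conjugacy classes are
rational. To apply Proposition \ref{Hecke} we need the Frobenius
elements themselves to be rational. The next lemma provides this step.

\begin{lem}\label{Simultaneous}
Let $f,f'\in T(\Qbar)$. If $s^af^b$ and $s^af'^b$ are conjugate under
$\tW$ for all $a,b\in\Z$, then $f=f'$.
\end{lem}

\begin{proof}
For large $j$, the Zariski closure $Z$ of the subgroup of $T\times T$
generated by $(f,f')^{r^j}$ has a component group of order prime to $r$.
Put $c=(s,s)(f,f')^{r^j}$. Then $c^r$ generates a dense subgroup of $Z$,
so the closure of $\langle c\rangle$ contains $Z$ and $(s,s)$. By
hypothesis it lies in the graph of an element of $\tW$. This element
fixes $s$, so it is trivial. Hence $f^{r^j}=f'^{r^j}$.

The hypothesis passes to powers of $(f,f')$. By descending induction we
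may therefore assume $f'=fu$ with $u\in T[r]$. Let $W_0$ be the
stabilizer of $f^r$ in $\tW$. An element of $\tW$ that carries $s^af$ to
$s^af'$ lies in $W_0$. Since $H^1(W_0,T[r])=0$, we can write $f=f_0v$,
with $f_0$ fixed by $W_0$ and $v\in T[r]$. Write $T[r]$ additively, as a
vector space over $\F_r$. Then $as+v$ and $as+v+u$ are conjugate under
$\tW$ for every $a\in\F_r$.

As $r\nmid|\tW|$, the $\tW$-invariant polynomials on $T[r]$ are
generated in the same degrees as in characteristic $0$. These degrees
are at most $r-1$; in type $E_6$ they are $2,6,8,10,12,14,18$. Let $P$
be a homogeneous generator, of degree $d$. The polynomial
\[
P(as+v+u)-P(as+v)
\]
has degree less than $r$ in $a$ and vanishes on $\F_r$, so it is zero.
Its coefficient of $a^{d-1}$ is $dP_s(u)$. The quotient map by $\tW$ is
\'etale at $s$, because $s$ has trivial stabilizer. So the forms $dP_s$
span the dual of $T[r]$, and $u=0$.
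\end{proof}

\begin{thm}\label{Inertia}
For every prime $p\neq\ell$ we have
$\psi_\ell(I_p\cap G_E)\subset\langle z\rangle$.
\end{thm}

\begin{proof}
Let $v$ be a place of $E$ above a prime $q$ as in Proposition
\ref{Traces}, and put $f=\psi_\ell(\Frob_v)\in T(\Q_\ell)$. Every
character of $\tG$ is rational on all the $s^af^b$. In particular the
eigenvalues of $f$ on $\fg$ are algebraic, so $f\in T(\Qbar)$. Let
$\sigma\in G_\Q$. Since $s$ is rational, the characters take the same
values on $s^af^b$ and on $s^a\sigma(f)^b$. They separate the
$\tW$-orbits on $T$, so $\sigma(f)=f$ by Lemma \ref{Simultaneous}. Thus
$f\in T(\Q)$. The result follows from Proposition \ref{Hecke} and Lemma
\ref{Torsion}.
\end{proof}

Note that the primes $p=2$ and $p=r$ are included, although we have no
information about the reduction of the cover at these primes.

\subsection{Control of the image}

Let $\ell\geq5$ and $\ell\neq r$. Denote by $S$ the simple Chevalley
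group of type $G$ over $\F_\ell$, with one exception: if $G=E_6$ and
$\ell$ is not a square modulo $19$, put $S={}^2E_6(\ell)$.

\begin{prop}\label{Reduction}
The representation $\rho_\ell$ has a reduction $\overline\rho_\ell$
modulo $\ell$, in which the centralizer of $\overline s$ is a maximal
torus. The image of the geometric fundamental group contains $S$. The
image $A$ of $\pi_1(U)$ is $S$ in types $G_2$, $F_4$, $E_8$. It is $S$
extended by a graph automorphism of order $2$ in type $E_6$, and the
adjoint group $S.2$ in type $E_7$.
\end{prop}

\begin{proof}
Let $\Oh$ be the ring of integers of $\Qbar_\ell$. The compact group
$\rho_\ell(\pi_1(U))$ fixes a point of the building of $G$ that becomes
hyperspecial over a finite extension (cf.\ \cite{Larsen}, Lemma 2.4). So
it stabilizes a Chevalley lattice $M\subset\fg\otimes\Qbar_\ell$. Let
$\overline\rho_\ell$ be its action on the reduction of $M$.

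The order of $z$ is invertible in $\Oh$. So $T$ extends to a maximal
torus over $\Oh$, and $\overline z$ is conjugate to the element $z$ of
Section \ref{Image}. The conditions for admissibility are preserved by
reduction, since the denominators in $u(a)$ divide $6$. By
\eqref{normalize}, some element of $A$ conjugates $\overline s$ to
$\overline s^g$, and it normalizes $\overline\Gamma$. By Proposition
\ref{Envelope}, $\overline\Gamma$ is irreducible on the reduction of
$M$.

Let $\Lambda\subset\fg\otimes\Q_\ell$ be a $\Z_\ell$-lattice stable
under $\pi_1(U)$. By irreducibility $\Lambda\otimes\Oh=cM$ for some $c$.
As $[M,M]=M$, we have $[\Lambda,\Lambda]\otimes\Oh=c\Lambda\otimes\Oh$,
so the valuation of $c$ is an integer. After rescaling,
$\Lambda\otimes\Oh=M$. Then $\mathcal G=\Aut(\Lambda)$ is a model of
$\tG$ over $\Z_\ell$ with reductive identity component, and
$A\subset\mathcal G(\F_\ell)$. The group $\mathcal G^0$ is split exactly
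when the Frobenius at $\ell$ acts on $R$ through $W$. This fails only in
type $E_6$, when it acts by an odd power of $w$, that is, when $\ell$ is
not a square modulo $19$. Theorem \ref{Large} now gives
$S\subset\overline\Gamma$. In types $G_2$, $F_4$, $E_8$ we have
$\mathcal G(\F_\ell)=S$, and we are done.

In type $E_6$, the group $\mathcal G(\F_\ell)/S$ is $\Z/2$ or $S_3$. The
image of $\overline\Gamma$ in it is generated by the outer involution
$\overline x$. This image is its own normalizer, so $A=\overline\Gamma$.

In type $E_7$, write $y=\exp e$. The decomposition group at $\infty$
gives an element $h$ of $\rho_\ell(\pi_1(U))$ with $h(e)=ce$, where
$c\in\Z_\ell^*$ is not a square. Lift $h$ to a similitude of the
symplectic module of rank $56$, with multiplier $\nu\in\Z_\ell^*$. The
reduction of $h$ lies in $S$ if and only if $\nu$ is a square. On this
module $e$ has Jordan blocks $4,3^6,2^{14},1^6$. So the quadratic form
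$v\mapsto\langle v,e^3v\rangle$ has rank one. The lift of $h$ multiplies
it by $\nu c^{-3}$, which must therefore be a square. Hence $\nu$ is not
a square, and $A=S.2$.
\end{proof}

\section{Main Result}

Recall that $r=7,13,19,19,31$ in types $G_2,F_4,E_6,E_7,E_8$.

\begin{thm}\label{Main}
Let $\ell\geq5$ be a prime number. Each of the following groups is the
Galois group of infinitely many tamely ramified extensions of $\Q$.
\begin{itemize}
\item[(1)] The simple groups $G_2(\ell)$ for $\ell\neq7$, $F_4(\ell)$
for $\ell\neq13$, and $E_8(\ell)$ for $\ell\neq31$.
\item[(2)] The adjoint group $E_7(\ell).2$ for $\ell\neq19$, and the
simple group $E_7(\ell)$ if $\left(\frac{19}{\ell}\right)=-1$.
\item[(3)] The extension by a graph automorphism $E_6(\ell).2$ if
$\left(\frac{\ell}{19}\right)=1$, and ${}^2E_6(\ell).2$ if
$\left(\frac{\ell}{19}\right)=-1$.
\end{itemize}
The extensions can be chosen unramified at any given finite set of
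primes different from $\ell$ and $r$.
\end{thm}

\begin{proof}
Let $L/\Q(t)$ be the extension cut out by $\overline\rho_\ell$. It is
non-constant, and its group $A$ is described in Proposition
\ref{Reduction}. Its residue field $K_0$ above $t=0$ is cut out by
$\overline\psi_\ell$ modulo $\langle\overline z\rangle$. We examine the
ramification of a prime $p$ in $K_0$.
\begin{itemize}
\item If $p\neq\ell,r$, then $I_p\subset G_E$. By Theorem \ref{Inertia},
$p$ is unramified.
\item If $p=r$, then $I_{r,\wild}\subset G_E$, because $[E:\Q]=r-1$. By
Theorem \ref{Inertia}, $r$ is tamely ramified.
\item If $p=\ell$, then $I_\ell\subset G_E$. So
$\overline\psi_\ell(I_\ell)$ centralizes $\overline s$, and it lies in a
torus in characteristic $\ell$. Its order is prime to $\ell$, so $\ell$
is tamely ramified.
\end{itemize}
Proposition \ref{Specialize} gives all the assertions except the one
about the simple group $E_7(\ell)$.

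In type $E_7$, the involution $\varepsilon$ lies in the one-dimensional
subtorus on which $w$ acts as $-1$. The inverse image of this subtorus
in the simply connected group is a one-dimensional torus, with
$\ell-\left(\frac{-19}{\ell}\right)$ points over $\F_\ell$. The lifts of
$\overline\varepsilon$ are its elements of order $4$. So $\overline z$
lies in $S$ if and only if $4$ divides this number, that is, if and only
if $\left(\frac{19}{\ell}\right)=1$. Suppose that
$\left(\frac{19}{\ell}\right)=-1$. Since $\overline y\in S$, the
quadratic extension $L^S/\Q(t)$ is branched exactly at $0$ and $1$. So
$L^S=\Q(t')$, with $t'=0$ above $t=0$. The residue field of $L$ above
this point is still $K_0$, and Proposition \ref{Specialize} applies to
$L/\Q(t')$.
\end{proof}

\begin{rem}
The argument does not cover $\ell=2$, $3$ or $r$. For $\ell=r$ the
element $s$ becomes unipotent modulo $\ell$, and the control of the wild
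inertia at $\ell$ is lost. Nor does it give the simple groups in type
$E_6$. There the points of $L^S$ above $t=0$ are defined over
$\Q(\sqrt{-19})$, so Proposition \ref{Specialize} does not apply.
\end{rem}

\section{Examples}

We describe the field $K_0$ in two cases. It contains $E$, and
$\Gal(K_0/E)$ is a subgroup of $T(\F_\ell)/\langle\overline z\rangle$.

Take $G=G_2$ and $\ell=5$. The group $G_2(5)$ has order
$2^6\cdot3^3\cdot5^6\cdot7\cdot31$. As $5$ is a primitive root modulo
$7$, the group $T(\F_5)$ has order $\Phi_6(5)=21$. So $K_0$ is an
extension of $\Q(\mu_7)$ of degree $1$ or $3$. The structure of the
normalizer of $\langle\overline z\rangle$ would allow wild ramification
at $3$, and Theorem \ref{Inertia} is what rules it out. We obtain
infinitely many extensions of $\Q$ with group $G_2(5)$ that are
unramified at $2$, $3$ and $31$, and tamely ramified at $5$ and $7$.

Take $G=E_8$ and $\ell=7$. The order of $7$ modulo $31$ is $15$, so
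\[
|T(\F_7)|=\Phi_{15}(7)=31\cdot159871 .
\]
Thus $K_0$ is an abelian extension of $\Q(\mu_{31})$ of degree dividing
$159871$, unramified outside $7$. We obtain infinitely many tamely
ramified extensions of $\Q$ with group $E_8(7)$ in which no prime
divisor of $|E_8(7)|$ other than $7$ and $31$ ramifies.

\begin{thebibliography}{99}

\bibitem{AV09} S. Arias-de-Reyna, N. Vila, \emph{Tame Galois
realizations of $\GL_2(\F_\ell)$ over $\Q$}, J. Number Theory 129
(2009).

\bibitem{AV11} S. Arias-de-Reyna, N. Vila, \emph{Tame Galois
realizations of $\GSp_4(\F_\ell)$ over $\Q$}, arXiv:0910.1445.

\bibitem{Birch} B. Birch, \emph{Noncongruence subgroups, covers and
drawings}, in: The Grothendieck theory of dessins d'enfants, LMS Lecture
Note Ser. 200 (1994).

\bibitem{BD} M. Bisatt, T. Dokchitser, \emph{Tame torsion and the tame
inverse Galois problem}, arXiv:1912.08043.

\bibitem{BT} A. Borel, J. Tits, \emph{\'El\'ements unipotents et
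sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12
(1971).

\bibitem{BK} R. Brylinski, B. Kostant, \emph{Nilpotent orbits,
normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994).

\bibitem{CCC} N. Cantarini, G. Carnovale, M. Costantini, \emph{Spherical
orbits and representations of $U_\varepsilon(\fg)$}, Transform. Groups
10 (2005).

\bibitem{Carter} R. W. Carter, \emph{Finite groups of Lie type}, Wiley,
1985.

\bibitem{Costantini} M. Costantini, \emph{On the coordinate ring of
spherical conjugacy classes}, Math. Z. 264 (2010).

\bibitem{De73} P. Deligne, \emph{Les constantes des \'equations
fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).

\bibitem{De80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES 52 (1980).

\bibitem{De89} P. Deligne, \emph{Le groupe fondamental de la droite
projective moins trois points}, in: Galois groups over $\Q$, MSRI Publ.
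16 (1989).

\bibitem{DR} M. Dettweiler, S. Reiter, \emph{Rigid local systems and
motives of type $G_2$}, Compos. Math. 146 (2010).

\bibitem{Drinfeld} V. Drinfeld, \emph{On the pro-semisimple completion
of the fundamental group of a smooth variety over a finite field}, Adv.
Math. 327 (2018).

\bibitem{Ekedahl} T. Ekedahl, \emph{An effective version of Hilbert's
irreducibility theorem}, S\'em. Th\'eorie des Nombres, Paris 1988--89,
Progr. Math. 91.

\bibitem{EG} H. Esnault, M. Groechenig, \emph{Cohomologically rigid
local systems and integrality}, Selecta Math. 24 (2018).

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. 224 (1971).

\bibitem{GLY} R. Guralnick, F. L\"ubeck, J. Yu, \emph{Rational rigidity
for $F_4(p)$}, Adv. Math. 302 (2016).

\bibitem{GM} R. Guralnick, G. Malle, \emph{Rational rigidity for
$E_8(p)$}, Compos. Math. 150 (2014).

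\bibitem{HH} P. Hall, G. Higman, \emph{On the $p$-length of $p$-soluble
groups and reduction theorems for Burnside's problem}, Proc. London
Math. Soc. 6 (1956).

\bibitem{Henniart} G. Henniart, \emph{Repr\'esentations $\ell$-adiques
ab\'eliennes}, S\'em. Th\'eorie des Nombres, Paris 1980--81, Progr.
Math. 22.

\bibitem{Kac} V. Kac, \emph{Simple Lie groups and the Legendre symbol},
Lecture Notes in Math. 848 (1981).

\bibitem{KP} C. Klevdal, S. Patrikis, \emph{$G$-cohomologically rigid
local systems are integral}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{KM} J. Kl\"uners, G. Malle, \emph{A database for field
extensions of the rationals}, LMS J. Comput. Math. 4 (2001).

\bibitem{Lafforgue} L. Lafforgue, \emph{Chtoucas de Drinfeld et
correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem{Larsen} M. Larsen, \emph{Maximality of Galois actions for
compatible systems}, Duke Math. J. 80 (1995).

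\bibitem{Lawther} R. Lawther, \emph{Jordan block sizes of unipotent
elements in exceptional algebraic groups}, Comm. Algebra 23 (1995).

\bibitem{LS99} M. Liebeck, G. Seitz, \emph{On finite subgroups of
exceptional algebraic groups}, J. Reine Angew. Math. 515 (1999).

\bibitem{LS04} M. Liebeck, G. Seitz, \emph{Subgroups of exceptional
algebraic groups which are irreducible on an adjoint or minimal module},
J. Group Theory 7 (2004).

\bibitem{Litterick} A. Litterick, \emph{On non-generic finite subgroups
of exceptional algebraic groups}, Mem. Amer. Math. Soc. 253 (2018), no.
1207.

\bibitem{Malle} G. Malle, \emph{Exceptional groups of Lie type as Galois
groups}, J. Reine Angew. Math. 392 (1988).

\bibitem{MM} G. Malle, B. H. Matzat, \emph{Inverse Galois theory},
Springer, 1999.

\bibitem{Nori} M. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent.
Math. 88 (1987).

\bibitem{Plans} B. Plans, \emph{Central embedding problems, the
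arithmetic lifting property, and tame extensions of $\Q$}, Int. Math.
Res. Not. (2003).

\bibitem{PV03} B. Plans, N. Vila, \emph{Tame $A_n$-extensions of $\Q$},
J. Algebra 266 (2003).

\bibitem{PV05} B. Plans, N. Vila, \emph{Galois covers of $\mathbb P^1$
over $\Q$ with prescribed local or global behavior by specialization},
J. Th\'eor. Nombres Bordeaux 17 (2005).

\bibitem{Scott} L. Scott, \emph{Matrices and cohomology}, Ann. of Math.
105 (1977).

\bibitem{Serre68} J.-P. Serre, \emph{Abelian $\ell$-adic representations
and elliptic curves}, Benjamin, 1968.

\bibitem{Suzuki} M. Suzuki, \emph{On a class of doubly transitive
groups}, Ann. of Math. 75 (1962).

\bibitem{Yun} Z. Yun, \emph{Motives with exceptional Galois groups and
the inverse Galois problem}, Invent. Math. 196 (2014).

\end{thebibliography}

\end{document}
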